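\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Kohlrausch exponent of one half from detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buchenau has related the Kohlrausch exponent $\beta$ of an undercooled liquid to the ratio of entropy and barrier per particle in a cooperatively rearranging region. In that relation, the observed value 1/2 is a numerical coincidence.

Here the dynamics is solved for a rearrangement which grows particle by particle, with independent fluctuating energy steps obeying detailed balance. In the Adam-Gibbs limit, the relaxation function is proved to converge to an average of Kohlrausch functions which all have $\beta=1/2$. The exponent does not depend on the step distribution, on the number of possibilities per particle, or on the rule which ends the rearrangement. For gaussian steps and many possibilities per particle, the limit is the pure function $\exp(-\sqrt{t/\tau})$. For a barrier proportional to the number of particles, one finds a corrected relation with $\beta<1/2$.
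\end{abstract}

\maketitle

In 1854, Kohlrausch \cite{kohl} introduced the function
\begin{equation}\label{k}
	\Phi(t)=\exp(-(t/\tau)^\beta),
\end{equation}
which has since become the standard description of structural relaxation in glass formers. Its exponent is remarkably uniform. The steepest slope of the dielectric loss peak clusters around $-1/2$ and approaches this value on cooling \cite{albena}. Light scattering shows the same slope in chemically very different liquids \cite{pabst}. A recent review counts the origin of this number among the open questions of the field \cite{review}.

Hierarchical constraints \cite{palmer} and parallel channels \cite{klafter} lead to eq. (\ref{k}), but leave $\beta$ adjustable. The value 1/2 has been obtained from one-dimensional defect diffusion \cite{glarum} and from a postulated dominance of long wavelengths \cite{dyre}. These two explanations make no use of the cooperative rearrangements of Adam and Gibbs \cite{ag}.

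The connection to such rearrangements was made by Buchenau \cite{bu}. If one more particle multiplies the number of possibilities by $\exp(S_1/k_B)$ and raises the barrier by $\Delta E_B$, the relaxation strength grows as a power of time, with the exponent
\begin{equation}\label{bu}
	\beta=\frac{TS_1}{\Delta E_B}.
\end{equation}
His estimates range from 0.2 to 0.6. A later version, which counts soft modes and takes their energy from a simulation, gives 0.48 \cite{bu2}. Both versions work with a single barrier increment and yield a power law, not the whole of eq. (\ref{k}). In both, the closeness to 1/2 rests on the values of material parameters.

The present paper retains the growth by single particles, but lets the energy steps fluctuate, as Stevenson and Wolynes did for string-like rearrangements \cite{sw}. It shows that detailed balance then fixes the exponent at 1/2. A symmetry of the same form is known to fix a critical exponent 1/2 for Anderson localization on a tree \cite{act}, and a related one determines the threshold of planted matching \cite{ssz}. The new point is that it governs the shape of the thermal relaxation.

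Energies will be measured in units of $k_BT$, times in units of the attempt time. The inherent states form a tree, rooted at the present structure $o$. Each state has $K+1$ neighbors, so there are $K=\exp(S_1/k_B)\geq2$ ways to continue a rearrangement by one particle. A state $x$ at the distance $|x|=n$ has $n$ displaced particles.

Each bond has a forward barrier $b\geq0$ and a backward barrier $b'\geq0$, with jump rates $e^{-b}$ and $e^{-b'}$. The energy step is $w=b-b'$, and the energy $E_x$ is the sum of the steps from $o$ to $x$. The pairs $(b,b')$ are independent, with a common distribution $P$. This is a random walk in a random environment of the type studied by Lyons and Pemantle \cite{lp}.

In equilibrium, jumps of the kind $(b,b')$ are as frequent as their reverses. Therefore $e^{-b}P(db,db')$ must be symmetric in $b$ and $b'$. This gives $\av{F(w)}=\av{e^{-w}F(-w)}$ for any function $F$, a relation of the Crooks type \cite{crooks}. In particular,
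\begin{equation}\label{sym}
	m(\theta)\equiv K\av{e^{-\theta w}}=m(1-\theta).
\end{equation}
The convex function $\ln m$ thus has its minimum
\begin{equation}
	s=\ln m(1/2)
\end{equation}
at $\theta=1/2$ in every substance. By Cram\'er's theorem, the mean number of states with $|x|=n$ and $E_x\leq0$ is $e^{sn+o(n)}$. So $S_1$ counts all possibilities, while $s$ is the entropy per particle of those which cost no energy.

Let $W_n$ be the random walk with the step distribution $Ke^{-s-w/2}P(dw)$. Its steps are symmetric, with a variance $\sigma^2$. For any function $F$ of the energies along a path of length $n\geq1$,
\begin{equation}\label{mto}
	\Big\langle\sum_{|x|=n}e^{-E_x/2}F\Big\rangle=\frac{K+1}{K}e^{sn}\av{F(W_1,..,W_n)}.
\end{equation}
The mean density of states is therefore $e^{E/2}$ times a broad symmetric function. At $E=\ln t$, this factor is $\sqrt t$. It remains to show that the dynamics follows this count.

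Following Adam and Gibbs, a sufficiently large rearrangement is assumed to erase the memory of the region. Each state at the distance $n$ is independently declared final with a probability $p_n$, where
\begin{equation}
	0\leq p_1\leq p_2\leq\dots\leq p_N=1
\end{equation}
and $p_n=1$ beyond $N$. Otherwise the $p_n$ are arbitrary. A sharp critical size corresponds to $p_n=0$ for $n<N$. From here on, $\Phi(t)$ is the probability, averaged over the landscapes, that no final state has been reached at the time $t$.

Give the bond leading outwards from $x$ the conductance $e^{-E_x-b}$, and let $C$ be the conductance between $o$ and the final states. Let $C_j$ be the same quantity for the $K$ branches beyond a state at the distance $j$, with energies counted from that state. For $C_0$, one of the bonds at $o$ is cut. The time scale $\tau$ is defined by $\av{\exp(-\tau C_0)}=1/e$.

Cooling is described by a sequence of such models with fixed $K$, in which $P$ converges to a limit $P_0$. Every exponential moment of $b$ and $b'$ is assumed to stay bounded. Under $P_0$, the support of $w$ is assumed to be an interval, finite or infinite, and not a single point.

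The main result is the following. {\it Let $\tau\to\infty$ and $s\to0$, and let one of the two conditions
\begin{equation}\label{cond}
	Ns\leq s^*\qquad\mbox{or}\qquad s\ln^2\tau\leq c_0
\end{equation}
hold, where $s^*$ is any positive constant and $c_0>0$ is a constant determined by $P_0$. Then, uniformly in $t$,
\begin{equation}\label{main}
	\Phi(\tau t)\to\av{\exp(-Bt^\beta)}
\end{equation}
with $\beta=1/2$. The amplitude $B$ is positive and has a finite mean. Its distribution depends only on $K$ and on the limiting distribution of $w$.}

The Adam-Gibbs limit, a sharp size $N\simeq s^*/s$ with vanishing entropy, satisfies these hypotheses. In fact, the smallness of $s$ need not be postulated. For a sharp size, $C_0\leq\sum_{|x|=N}e^{-E_x}$. Since $1-e^{-z}\leq z^\theta$ for $0<\theta\leq1$,
\begin{equation}\label{low}
	1-1/e\leq\tau^\theta m(\theta)^N.
\end{equation}
At $\theta=1/2$, this reads $-s\leq(1+\ln\tau)/2N$. Together with eq. (\ref{cond}), it shows that any large barrier $\ln\tau$ which grows more slowly than $N$ enforces $s\to0$, and with it $\beta=1/2$.

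The proof has four steps. For later use, it is written with a shifted step $\tilde w=w-\gamma$ and with $\tilde E_x=E_x-\gamma|x|$. For the main result, $\gamma=0$.

The first step shows that the conductances have a single scale, by an argument of Dekking and Host \cite{dh}. The series and parallel laws give
\begin{equation}\label{rec}
	C_j=\sum_{i=1}^K\frac{e^{-w_i}C_{j+1}^{(i)}}{1+e^{b_i'}C_{j+1}^{(i)}},
\end{equation}
with independent copies on the right. A term is replaced by $e^{-b_i}$ if its neighbor is final. Hence $C_j\leq K$, and each term is at least $e^{-b_i}C_{j+1}^{(i)}/(K+1)$. Because $p_n$ increases with $n$, $C_j$ is stochastically smaller than $C_{j+1}$. Keeping the larger of two terms, one finds
\begin{align}
	\av{\ln C_{j+1}}\geq\av{\ln C_j}\geq{}&\av{\max_{i=1,2}\ln C_{j+1}^{(i)}}\nonumber\\
	&-2\av b-\ln(K+1).
\end{align}
The maximum of two numbers is their mean plus half their distance. So the mean absolute fluctuation of $\ln C_{j+1}$ and the difference $\av{\ln C_{j+1}}-\av{\ln C_j}$ are both uniformly bounded. By the stochastic ordering, the fluctuation of $\ln C_0$ is bounded as well. Consequently, each $\ln(\tau C_j)$ stays bounded in probability, and so does $\ln(\tau C)$.

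Every subsequence therefore contains another one along which all $e^{-\gamma j}\tau C_j$ converge in distribution, to variables $0<X_j<\infty$. Since $\tau\to\infty$, each $C_j$ tends to zero in probability, which also requires $p_{j+1}\to0$. In the limit, eq. (\ref{rec}) becomes the equality in distribution
\begin{equation}\label{lin}
	X_j=\sum_{i=1}^Ke^{-\tilde w_i}X_{j+1}^{(i)}.
\end{equation}

The second step shows that the distribution of $X_j$ does not depend on $j$. It uses the two identities
\begin{equation}\label{crit}
	K\av{e^{-\beta\tilde w}}=1,\qquad\av{\tilde we^{-\beta\tilde w}}=0
\end{equation}
for $P_0$. With $\beta=1/2$, the first follows from $s\to0$ and the second from detailed balance, eq. (\ref{sym}).

Put $u_j(y)=1-\av{\exp(-e^{-y}X_j)}$ and $f(v)=1-(1-v)^K$. Then eq. (\ref{lin}) reads
\begin{equation}\label{u}
	u_j(y)=f\big(\av{u_{j+1}(y+\tilde w)}\big).
\end{equation}
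The function $u_j$ decreases and $e^yu_j$ increases, so $|d\ln u_j/dy|\leq1$. With $f(v)\geq v$, this shows that
\begin{equation}
	\rho=\sup_{j,y}\frac{u_{j+1}(y)}{u_j(y)}\leq\frac1{\av{e^{-|\tilde w|}}}
\end{equation}
is finite. We exclude $\rho>1$ by a maximum principle of the kind familiar from the heat equation.

Suppose that $\rho>1$. With $v=\av{u_{j+1}(y+\tilde w)}$, the ratio is at most $f(\min(\rho v,1))/f(v)$. This bound is continuous and smaller than $\rho$ for $0<v\leq1$, because $f$ is strictly concave. Along a sequence $(j_k,y_k)$ approaching the supremum, one must therefore have $u_{j_k}(y_k)\to0$.

The functions $u_{j_k+j}(y_k+y)/u_{j_k}(y_k)$ are bounded by $\rho^je^{|y|}$ and locally equicontinuous. A subsequence converges to functions $U_j(y)$ which obey the linearized equation $U_j(y)=K\av{U_{j+1}(y+\tilde w)}$, with $U_0(0)=1$ and $U_1(0)=\rho$. The nonnegative differences $\rho U_j-U_{j+1}$ obey the same equation. If one of them vanishes at $y=0$, the next one vanishes on the support of $\tilde w$. By eq. (\ref{crit}), this interval contains zero. Induction gives $U_j(0)=\rho^j$.

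Now let $Y_j$ be the walk with the step distribution $Ke^{-\beta\tilde w}P_0(d\tilde w)$. By eq. (\ref{crit}), this distribution is normalized and has zero mean. Iteration and Jensen's inequality yield
\begin{equation}
	1=\av{e^{\beta Y_j}U_j(Y_j)}\geq\rho^je^{-2\av{|Y_j|}}.
\end{equation}
This is impossible for large $j$, since $\av{|Y_j|}=O(\sqrt j)$. Thus
\begin{equation}\label{mono}
	u_{j+1}\leq u_j.
\end{equation}
For $\gamma=0$, the stochastic ordering of the $C_j$ supplies the opposite inequality. All $X_j$ then have the distribution of one variable $X$.

The third step identifies $X$ by a known theorem on the stationary solutions of eq. (\ref{lin}) \cite{dl,abm}. Let $\tilde w$ be non-lattice, and let $\beta\leq1$ be the smallest positive root of $K\av{e^{-\beta\tilde w}}=1$. Then every nonnegative, nonzero solution has the form
\begin{equation}\label{fix}
	\av{e^{-tX}}=\av{e^{-Zt^\beta}},\qquad Z=\sum_{|x|=n}e^{-\beta\tilde E_x}Z_x.
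\end{equation}
Here $Z$ is a finite nonnegative function of the energies in the tree, unique up to a factor. $Z_x$ is the same function of the subtree beyond $x$, and $n$ is arbitrary. If both identities (\ref{crit}) hold, $Z$ is a constant $z_0$ times the limit of $\sum_{|x|=n}\tilde E_xe^{-\beta\tilde E_x}$ \cite{bk}.

In our case, the only root is $\beta=1/2$. One has $Z>0$ because $X>0$. The factor is fixed by $\av{e^{-Z}}=1/e$, so all subsequences have the same limit. At the root $o$ with all its $K+1$ bonds, $Z$ is defined by the sum in eq. (\ref{fix}).

The fourth step passes from conductances to times. We first show that remote states carry little weight. By the Berry-Esseen theorem, there is a constant $c$ such that $\lceil cL^2\rceil$ steps lower $W_n$ by more than $L$ with a probability of at least 1/3, for every $L\geq1$. Let $\nu_a$ be the first time at which the walk is below $-a$. The mean number of earlier visits to $[-a,-a+L]$ is then at most $3\lceil cL^2\rceil$. Summing over integer $L$ gives
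\begin{equation}\label{green}
	\Big\langle\sum_{n<\nu_a}e^{-(W_n+a)/2}\Big\rangle\leq G,
\end{equation}
with a constant $G$ independent of $a$ and of the starting point.

Fix $a>0$ and consider the energy strip from $-a$ to $2\ln\tau+a$. Among the states with $|x|\leq N$, the basin consists of those whose entire path from $o$ lies in the strip. The exits are the first states outside it. Let $\nu$ be the time at which $W_n$ leaves the strip.

The factor $e^{sn}$ in eq. (\ref{mto}) is controlled by eq. (\ref{cond}). Under the first condition, it never exceeds $e^{s^*}$. Under the second, take $c_0=1/(20c)$ and cut the walk into blocks of $\lceil c(2\ln\tau+2a)^2\rceil$ steps. For large $\tau$, each block contributes a factor of at most 5/4 and is survived with a probability of at most 2/3. The resulting geometric series is below 8. With $M=\max(8,e^{s^*})$, both cases give
\begin{equation}
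	\Big\langle\sum_{\rm exits}e^{-E_x/2}\Big\rangle\leq2M.
\end{equation}
A lower exit therefore exists with a probability of at most $2Me^{-a/2}$, and
\begin{equation}\label{upper}
	\Big\langle\sum_{\rm upper\ exits}e^{-E_x}\Big\rangle\leq\frac{2Me^{-a/2}}{\tau}.
\end{equation}
Starting the blocks at a fixed distance $R$ and using eq. (\ref{green}) in each of them, one also obtains
\begin{equation}\label{far}
	\Big\langle\sum_{{\rm basin},\,|x|>R}e^{-E_x}\Big\rangle\leq2MGe^{a/2+sR}\,{\rm Prob}(\nu>R).
\end{equation}
The right side vanishes if one takes the cooling limit and then $R\to\infty$, because the limiting walk is recurrent.

The same estimates apply to $P_0$ without an upper edge and with $N=\infty$. They show that the partition function $Q=\sum_xe^{-E_x}$ of the limiting landscape is finite with probability one. Note that $C\leq\sum_{|x|=R}e^{-E_x}$ if no final state is closer than $R$. Hence $\tau\to\infty$ whenever every $p_n\to0$, as is the case in the Adam-Gibbs limit.

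In a given landscape, let $\ell_x$ be the time spent at $x$ before a final state is reached. Let $g_{xy}$ be the mean of $e^{E_y}\ell_y$ for a start at $x$. We use the standard properties of this Green function \cite{lyons}. It is symmetric, $g_{oo}=1/C$, and $g_{ox}$ exceeds neither $g_{oo}$ nor $g_{xx}$. The combination $g_{oo}+g_{xx}-2g_{ox}$ is an effective resistance, bounded by the resistance $r_x$ of the path from $o$ to $x$. For a start at $o$, the time $\ell_o$ is exponentially distributed with the rate $C$.

It follows that $e^{-E_x}/C$ bounds both the mean of $\ell_x$ and the mean number of outward jumps into $x$. By eq. (\ref{upper}), the system stays in the basin, apart from a probability which vanishes for $a\to\infty$. By eq. (\ref{far}), it spends a negligible fraction of $\tau$ beyond $R$, if $R$ is large. For $|x|\leq R$, Kac's moment formula \cite{kac} gives the mean square of $e^{E_x}\ell_x-\ell_o$ as
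\begin{equation}
	2g_{ox}(g_{xx}-g_{ox})+2g_{oo}(g_{oo}-g_{ox})\leq2r_x/C.
\end{equation}
This difference is only of order $\sqrt\tau$. Up to errors which are small compared to $\tau$ in probability, the total time is therefore $Q_R\ell_o$, with $Q_R=\sum_{|x|\leq R}e^{-E_x}$.

Thus $\Phi(\tau t)$ is approximated by $\av{\exp(-t\tau C/Q_R)}$. Iterating eq. (\ref{rec}) $R$ times, one sees that $\tau C$ converges, jointly with $Q_R$, to $\sum_{|x|=R}e^{-\tilde E_x}X^{(x)}$. The $X^{(x)}$ are independent of each other and of the first $R$ generations. Averaging over them with eq. (\ref{fix}) gives $\av{\exp(-Z(t/Q_R)^\beta)}$. Taking $R\to\infty$ and then $a\to\infty$ proves eq. (\ref{main}), with
\begin{equation}
	B=Z/Q^\beta.
\end{equation}
The convergence is uniform, since the functions are monotonic and the limit falls continuously from one to zero.

To see that $\av B$ is finite, let $E_{min}\leq0$ be the lowest energy of the limiting landscape. Then $B\leq Ze^{E_{min}/2}$. By Fatou's lemma and eq. (\ref{mto}), the landscapes with $E_{min}\geq-a$ contribute at most $2z_0\sup_n\av{(W_n+a)1_{n<\nu_a}}$ to the mean of $Z$. Since $W_n$ is a martingale, the supremum is at most $a$ plus the mean undershoot below $-a$. The latter is at most $KG$, by eq. (\ref{green}), the inequality $z\leq e^{z/2}$ and $\av{e^{-W_1/2}}=K$. Hence
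\begin{equation}
	\av B\leq2z_0\sum_{a=1}^\infty(a+KG)e^{-(a-1)/2}<\infty,
\end{equation}
which completes the proof.

The finite mean matters for the spectrum. The function $e^{-B\sqrt t}$ has the rate density $Bk^{-3/2}e^{-B^2/4k}/(2\sqrt\pi)$. The loss belonging to the limit (\ref{main}) therefore satisfies
\begin{equation}
	\sqrt{\omega\tau}\,\chi''(\omega)=\Big\langle\frac B{2\sqrt\pi}\int_0^\infty\frac{e^{-B^2/(4\omega\tau z)}}{\sqrt z\,(1+z^2)}\,dz\Big\rangle.
\end{equation}
The right side increases with $\omega$ to the finite value $\av B\sqrt{\pi/8}$. So the infimum of $d\ln\chi''/d\ln\omega$ is exactly $-1/2$, and the power law has no logarithmic factor. This slope is the quantity determined in Ref. \cite{albena}.

The spread of $B$ disappears if a particle has many possibilities. Take a gaussian $w$ with the mean $\lambda$, for instance with $b=\max(w,0)$. Detailed balance requires the variance $2\lambda$, so that
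\begin{equation}\label{gauss}
	m(\theta)=Ke^{-\lambda\theta(1-\theta)}.
\end{equation}
At $s=0$, one has $\sigma^2=8\ln K$. {\it For $K\to\infty$, the right side of eq. (\ref{main}) then tends to $\exp(-\sqrt t)$.}

To prove this, write the stationary solution of eq. (\ref{u}) as $u=e^{-y/2}D(y)$. By eq. (\ref{fix}), $D$ increases, and $D(0)=1-1/e$. With $v(y)=\av{u(y+w)}$, one has $1-u=(1-v)^K$ and
\begin{equation}
	Kv(y)=e^{-y/2}\av{D(y+W_1)}.
\end{equation}
For $y\geq0$, $Kv\leq-\ln(1-u)\leq2u$, which implies $D(y+\sigma)\,{\rm Prob}(W_1>\sigma)\leq2D(y)$. Thus $D(y)\leq c'e^{c'|y|/\sigma}$, with a numerical constant $c'$. A fixed shift $y$ of the gaussian $W_1$ consequently has no effect on the average of $D$ for $\sigma\to\infty$. Since $Kv(0)=K(1-e^{-1/K})\to1$, one gets $Kv(y)\to e^{-y/2}$. Both $(1-v)^K$ and $(1-v)^{K+1}$ tend to $\exp(-e^{-y/2})$, so $Z\to1$ in probability.

For $Q$, write $W_n=\sigma\Gamma_n$, with a standard gaussian walk $\Gamma_n$. The landscapes with $E_{min}<-a$ have a probability of at most $2e^{-a/2}$. The others contribute at most
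\begin{equation}
	2\sum_{n\geq1}\big\langle e^{-\sigma\Gamma_n/2}\,1_{\Gamma_1,..,\Gamma_n\geq-a/\sigma}\big\rangle
\end{equation}
to the mean of $Q-1$. The integrands tend to zero almost surely. For large $\sigma$, they are dominated by $e^{a/2-\Gamma_n/2}1_{\Gamma_1,..,\Gamma_n\geq-1}$, which is summable by eq. (\ref{green}). So $Q\to1$ and $B\to1$ in probability, as claimed.

Let us now return to eq. (\ref{bu}). A barrier proportional to the number of particles corresponds to a fixed $P$ with $s<0$. The first and the fourth step hold unchanged, but the exponent now depends on the $p_n$. Two cases are of interest.

In the first case, all possibilities have the same small chance of success, $p_n=p$ for $n<N$. For $N\to\infty$, the $C_j$ decrease to positive limits with a common distribution. If one then lets $p\to0$, the second step is not needed, and eq. (\ref{main}) follows with $\beta$ the smallest root of
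\begin{equation}\label{root}
	K\av{e^{-\beta w}}=1.
\end{equation}
Inserting a sharp step $w=\Delta E_B/k_BT$ gives precisely eq. (\ref{bu}). But detailed balance demands $\av{e^{-w}}=1$, which no sharp positive step can fulfill. The true root lies below 1/2 and reaches 1/2 at $s=0$.

In the second case, the size is sharp and $N\to\infty$. Define $\beta$ and $\gamma$ by the velocity selection rule for fronts on a tree \cite{ds},
\begin{equation}\label{sel}
	\gamma=-\frac{\ln m(\beta)}\beta=\max_{\theta>0}\frac{-\ln m(\theta)}\theta.
\end{equation}
The function $\theta(\ln m)'-\ln m$ increases from $-\ln K$ at zero to $-s>0$ at 1/2. So $\beta$ is unique and below 1/2, $\gamma$ is positive, and eq. (\ref{crit}) holds. {\it Then $\ln\tau/N\to\gamma$, and eq. (\ref{main}) holds with this $\beta$, for $N$ outside a set of density zero.}

Indeed, $C_1$ at the size $N$ is $C_0$ at the size $N-1$. If $d$ is a subsequential limit of $d_N=\ln(\tau_N/\tau_{N-1})$, then $u_1(d-\gamma)=u_0(0)$, and eq. (\ref{mono}) gives $d\leq\gamma$. On the other hand, eq. (\ref{low}) with $\theta=\beta$ gives $\ln\tau_N\geq\gamma N-{\rm const}$. Hence $\ln\tau_N/N\to\gamma$, and $d_N\to\gamma$ outside a set of density zero. Along the remaining sizes, $u_1(0)=u_0(0)$. By eqs. (\ref{u}) and (\ref{mono}), $u_2=u_1$ on the support of $\tilde w$, and by analyticity everywhere. The same two equations then make all $u_j$ equal, and the last two steps apply.

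In this case, the flow barrier per particle is $\Delta E_B=\gamma k_BT$. For gaussian steps, eqs. (\ref{gauss}) and (\ref{sel}) give $\ln K=\lambda\beta^2$ and $\gamma=\lambda(1-2\beta)$. Eliminating $\lambda$, one finds in place of eq. (\ref{bu})
\begin{equation}\label{new}
	\beta=\frac1{1+\sqrt{1+\Delta E_B/(TS_1)}}.
\end{equation}
The exponent still increases with Buchenau's ratio $TS_1/\Delta E_B$, but it saturates. For all ratios above one, it lies between 0.41 and 0.5.

These results are exact within the model, but their application to a liquid has three limitations. First, a tree with independent steps neglects loops and the elastic interaction between regions. Second, the loss of memory at the final states is an assumption. The function $\Phi$ describes this loss, and does not contain the recoverable response of the back-and-forth jumps inside the basin. Third, no rate of convergence has been derived, and the corrections at finite $N$ may well be appreciable.

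The orders of magnitude are nevertheless reasonable. At $s=0$, the lowest pass to the distance $N$ has the asymptotic height $(3\pi^2\sigma^2N)^{1/3}$ \cite{fhs}. For gaussian steps with $K=3$ and $N=100$, this expression gives about 30 $k_BT$, comparable to the flow barrier at the glass transition. If one instead attributes a barrier of 35 $k_BT$ entirely to the term linear in $N$, eq. (\ref{new}) gives $\beta=0.47$ for the same $K$ and $N$.

Finally, the main result accounts for two observations which require additional assumptions with eq. (\ref{bu}). The shape of the relaxation becomes independent of temperature while $\tau$ diverges, in line with the observed drift towards 1/2 \cite{albena}. And $S_1$ drops out of the exponent, so molecules and atoms share the same $\beta$, without the need to discard nine tenths of the molecular entropy \cite{bu}. None of the limits treated here gives $\beta>1/2$. The larger dielectric exponents of strongly polar liquids must have another source, and they have in fact been ascribed to dipolar cross-correlations \cite{pabst,review}.

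\end{document}
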